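# The largest character degree of a Sylow subgroup of a finite group of Lie type and the coadjoint orbits of a lift to characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $U$ be a connected unipotent group over a finite field $\mathbb F_q$ of characteristic $p$. Assume that $U$ lifts to characteristic zero and let $2d$ be the maximal dimension of a coadjoint orbit of the lift. We prove that every irreducible character of $U(\mathbb F_q)$ has degree at most $q^d$. There is no restriction on $p$, so the bound holds where the orbit method is not available. We then determine, for all $q$, the largest character degree of a Sylow $p$-subgroup of $G(\mathbb F_q)$, where $G$ is any simple algebraic group over $\mathbb F_q$. For example it is $q^{28}$ in type $E_7$ and $q^{56}$ in type $E_8$. The bound also applies to unipotent radicals of parabolic subgroups and to groups over finite local principal ideal rings.

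**MSC (2020) subject codes:** 20C15, 20G40, 14L15, 17B08.

## 0. Introduction

**0.1.** Let $q$ be a power of a prime $p$ and let $k$ be an algebraic closure of $\mathbb F_q$. If $H$ is an algebraic group over $\mathbb F_q$ we write $H(q)$ for $H(\mathbb F_q)$. If $\Gamma$ is a finite group let $b(\Gamma)$ be the largest degree of an irreducible complex character of $\Gamma$.

Let $G$ be a simple algebraic group over $\mathbb F_q$, not necessarily split, and let $U$ be the unipotent radical of a rational Borel subgroup. Then $U(q)$ is a Sylow $p$-subgroup of $G(q)$. For large $p$ its characters are given by the orbit method [Kz], and $b(U(q))$ can be read off from the coadjoint orbits. For small $p$ the method breaks down. At bad primes the degrees need not even be powers of $q$, and the set of degrees is in general unknown (see [LMP1]). We will determine $b(U(q))$ for all $G$ and all $q$. Large characters are easy to construct. The problem is to show that there are no larger ones.

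The upper bound has nothing to do with root systems. Let $O$ be a complete discrete valuation ring of characteristic zero with residue field $k$ and fraction field $K$. By an *$O$-group* we mean a smooth affine group scheme over $O$ whose two fibers are connected and unipotent. If $U$ is any connected unipotent group over $\mathbb F_q$, a *lift* of $U$ is an $O$-group $\mathcal U$ with $\mathcal U_k\cong U_k$. Our main result is **(1)** that if $2d$ is the maximal dimension of a coadjoint orbit of $\mathcal U_K$, then
$$b(U(q))\le q^{d}. \tag{0.1}$$

Returning to $G$, let $\Delta_+$ be the set of positive roots and let $\mathcal B\subset\Delta_+$ be Kostant's cascade. Let $I\subset \Delta_+$ be a Frobenius-stable ideal and let $U_I\subset U$ be the corresponding subgroup, for instance the unipotent radical of a rational parabolic subgroup. Let $d(I)$ be the number of unordered pairs of roots in $I$ whose sum lies in $\mathcal B$. Call $p$ *special* if the Dynkin diagram has an edge of multiplicity $p$. We prove **(2)** that $b(U_I(q))\le q^{d(I)}$, with equality if $p$ is not special. In the split case **(3)** the same is true over any finite commutative local principal ideal ring $R$, with $|R|$ in place of $q$. For $U$ itself we also treat the special primes and obtain **(4)**
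$$b(U(q))=q^{d},\qquad d=\tfrac12\,(|\Delta_+|-|\mathcal B|),\tag{0.2}$$
except that **(5)** in type $F_4$ with $q$ even one has $b(U(q))=q^{10}/2$. The exponent depends only on the type of $G$ over $k$:

| type | $A_n$ | $B_n,\ C_n$ | $D_n$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
| $d$ | $\lfloor n^2/4\rfloor$ | $n(n-1)/2$ | $\lfloor (n-1)^2/2\rfloor$ | 2 | 10 | 16 | 28 | 56 |

The Suzuki and Ree groups are not of the form $G(q)$ and are not considered.

**Remark 0.1.** A number of cases of (0.2) are known. Type $A$ goes back to Lehrer [L]; see also [I]. For classical groups in odd characteristic see [M], [S] and [Sz], and for symplectic groups in characteristic 2 see [GMP]. The orbit method applies when $p$ is at least the Coxeter number [GMR]. In small rank, including the split groups of types $G_2$, $F_4$, $D_6$ and $E_6$, the characters have been parametrized for all $p$, largely by computer ([GLMP], [LMP1]–[LMP3]). As far as we know, the largest degree had not been determined for $E_7$ and $E_8$ at primes below the Coxeter number, and (0.1) is new for small $p$. No computer calculation is used here.

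**0.2.** The proof of (0.1) builds a polarization in characteristic zero one dimension at a time, as in Kirillov's induction [Ki]. At each step one must choose a line in a plane so that a given étale cover of the special fiber splits over the corresponding subgroup. We find the line near a zero of a Taylor coefficient of a $p$-adic Kummer function (Theorem 4.2). The relation between Artin–Schreier covers and $p$-adic exponentials which underlies this step is due to Dwork [Dw]; see also [P]. To pass between characters and covers we use Boyarchenko's theorem on admissible pairs [B]. The value of $d$ comes from the results on the cascade in [J] and [Ko].

## 1. The twins in an ideal of positive roots

**1.1.** Let $\Delta$ be a reduced root system with positive roots $\Delta_+$. If $\Delta$ is irreducible with highest root $\beta$, put
$$E(\beta)=\{\alpha\in\Delta_+\mid(\alpha,\beta)>0\},\qquad \Delta^0=\{\alpha\in\Delta\mid(\alpha,\beta)=0\}.$$
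If $\alpha\in E(\beta)\setminus\{\beta\}$, then $\langle\alpha,\beta^\vee\rangle=1$ and $\alpha'=\beta-\alpha$ lies in the same set. One calls $\alpha'$ the *twin* of $\alpha$. The cascade $\mathcal B$ of $\Delta$ consists of $\beta$ and the cascade of $\Delta^0$. For a reducible system one takes the union over the components. In this way $E(\beta)$, and twins in it, are defined for every $\beta\in\mathcal B$.

Let $\mathfrak n$ be the span of the positive root vectors $e_\alpha$ in the semisimple Lie algebra of type $\Delta$ over an algebraically closed field of characteristic zero. Let $f_0\in\mathfrak n^*$ take the value 1 on $e_\beta$ for $\beta\in\mathcal B$ and vanish on the other $e_\alpha$. We need three facts, which are Proposition 1.5, Lemma 2.1 and Theorem 2.8 of [Ko]:

(a) The sets $E(\beta)$, $\beta\in\mathcal B$, partition $\Delta_+$.

(b) Two positive roots have their sum in $\mathcal B$ exactly when they are twins.

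(c) The orbit of $f_0$ under the Borel subgroup is dense in $\mathfrak n^*$.

A subset $I\subset\Delta_+$ is an *ideal* if it is upward closed for the usual partial order. Let $\mathfrak n_I$ be the span of the $e_\alpha$, $\alpha\in I$. By (b), $d(I)$ is the number of pairs of twins contained in $I$. By (a), $2d(\Delta_+)=|\Delta_+|-|\mathcal B|$. For parabolic nilradicals the following count is already in [J].

**Proposition 1.1.** *The maximal dimension of a coadjoint orbit in $\mathfrak n_I^*$ is $2d(I)$.*

**Proof.** The dimension of the orbit of $f$ is the rank of the form $f([x,y])$ on $\mathfrak n_I$. This rank is invariant under the Borel subgroup, and the restriction map $\mathfrak n^*\to\mathfrak n_I^*$ is surjective and equivariant. By (c) the maximum is attained at $f_0|\mathfrak n_I$. By (b) the rank there is $2d(I)$. QED

**1.2.** Let $G$ be a connected reductive group over $\mathbb F_q$ with root system $\Delta$, taken with respect to a rational Borel subgroup and a rational maximal torus in it. The Frobenius map permutes the root subgroups $U_\alpha=\{x_\alpha(t)\}$ according to an automorphism of the Dynkin diagram. Let $I$ be an ideal stable under this automorphism and put $U_I=\prod_{\alpha\in I}U_\alpha$. The next construction is of a familiar kind; compare [L] and [HLM].

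**Proposition 1.2.** *If $p$ is not special, then $U_I(q)$ has an irreducible character of degree $q^{d(I)}$.*

**Proof.** We use induction on the semisimple rank. An orbit of $r$ components of $\Delta$ contributes a direct factor which is the group for one component over $\mathbb F_{q^r}$. So we may assume that $\Delta$ is irreducible and that $I$ contains the highest root $\beta$. Then $U_I=S\rtimes U^0$, where $S=U_{I\cap E(\beta)}$ and $U^0=U_{I\cap\Delta^0}$.

Let $e$ be the number of pairs of twins in $I\cap E(\beta)$. Two root subgroups of $S$ commute unless they belong to twins. For twins, $[x_\alpha(s),x_{\alpha'}(t)]=x_\beta(cst)$. Since $\beta$ is long, $|c|$ is 1 or the multiplicity of an edge, so $c\ne0$ in $k$. Thus the commutator is an alternating $\mathbb F_q$-bilinear form of rank $2e$ on $S(q)/U_\beta(q)$. Fix a nontrivial character $\psi$ of the central subgroup $U_\beta(q)$. Every irreducible character of $S(q)$ over $\psi$ has degree $q^e$.

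Let $\Theta$ be the set of $\alpha\in I\cap E(\beta)$, $\alpha\neq\beta$, such that $\alpha'\notin I$ or $\operatorname{ht}\alpha>\operatorname{ht}\alpha'$. Let $\Theta_0$ be the set of those for which $\alpha'\in I$ and $\operatorname{ht}\alpha=\operatorname{ht}\alpha'$. Both sets are Frobenius-stable. Put
$$X=\prod_{\alpha\in\Theta}U_\alpha,\qquad S_1=X\,U_\beta\prod_{\alpha\in\Theta_0}U_\alpha .$$
Then $X$ is a central subgroup of $S_1$.

Let $\alpha\in\Theta\cup\Theta_0$, let $\gamma\in\Delta^0$ be positive, and suppose $i\alpha+j\gamma$ is a root, where $i,j\geq1$. Pairing with $\beta^\vee$ gives $i\le2$. If $i=2$ the root is $\beta$. Then $\alpha'=\alpha+j\gamma$ lies in $I$ and is higher than $\alpha$, a contradiction. So $i=1$, and $\alpha+j\gamma\in\Theta$ because its twin is $\alpha'-j\gamma$. Hence $[U^0,S_1]\subset X$, and $S_1/X$ is a quotient of $S_1U^0$.

The group $(S_1/X)(q)$ has an irreducible character of degree $q^{|\Theta_0|/2}$ over $\psi$. Inflate it to $(S_1U^0)(q)$ and induce to $U_I(q)$. The resulting character has degree $q^e$, so it is irreducible on $S(q)$. By Gallagher's theorem its product with any irreducible character of $U^0(q)$ is irreducible. Since $d(I)=e+d(I\cap\Delta^0)$, the induction is complete. QED

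**Remark 1.3.** For split groups the proof works over a finite commutative local principal ideal ring $R$ whose residue characteristic is not special, and gives the degree $|R|^{d(I)}$. One takes for $\psi$ an additive character of $R$ whose kernel contains no nonzero ideal.

## 2. The multiplicative classes of a unipotent group

**2.1.** In this section groups are smooth and unipotent over $k$, subgroups are closed and reduced, and $Q$ denotes a power of $q$. For a connected group $H$ let $H^\vee$ be the group of *multiplicative classes*. These are the $\xi\in H^1_{\text{ét}}(H,\mathbb Q/\mathbb Z)$ such that
$$(ab)^*\xi=a^*\xi+b^*\xi \tag{2.1}$$
for all morphisms $a,b$ from a variety to $H$.

We recall some standard facts (see [B, §7] and [Km]). Each $\xi\in H^\vee$ is the class of an étale isogeny $H_\xi\to H$, where $H_\xi$ is connected and the kernel is a finite subgroup of $\mathbb Q/\mathbb Z$. Conversely an étale isogeny from a connected group onto $H$ has central kernel, and each character of the kernel defines an element of $H^\vee$.

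Suppose $H$ is defined over $\mathbb F_Q$, with Frobenius map $F$. We say that $\xi$ is defined over $\mathbb F_Q$ if $F^*\xi=\xi$. Then $F$ lifts to $H_\xi$ and fixes the kernel pointwise. The formula
$$t_\xi(x)=\exp\big(2\pi i\,\tilde x^{-1}F(\tilde x)\big),$$
where $\tilde x\in H_\xi$ lies over $x$, defines a linear character of $H(Q)$. This construction commutes with pullback by $\mathbb F_Q$-morphisms which preserve the identity element. By Lang's theorem $\xi\mapsto t_\xi$ is an injective homomorphism. If $H$ is commutative, every character of $H(Q)$ arises in this way.

The following lemma is known ([B], [Km]). We include a short proof.

**Lemma 2.1.** *Let $Z\subset L$ be connected groups with $[L,L]\subset Z$. Let $\eta\in Z^\vee$ have zero pullback under the commutator map $L\times L\to Z$. Then $\eta$ extends to an element of $L^\vee$.*

**Proof.** Let $F$ be the Frobenius map for a field of definition of $L$, $Z$ and $\eta$. Put $\theta(x,y)=xyF(y)^{-1}$ and
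$$D=\{(x,y)\in L\times L\mid \theta(x,y)\in Z\}.$$
As a variety $D\cong Z\times L$, and $D$ is a subgroup since $L/Z$ is commutative. The morphisms $\theta(gg')$ and $\theta(g)\theta(g')$ on $D\times D$ differ by a product of commutators of morphisms to $L$. Hence $\theta^*\eta\in D^\vee$ by (2.1) and the hypothesis. On the connected normal subgroup $1\times Z$ this class is $\eta-F^*\eta=0$. It therefore descends to $D'=D/(1\times Z)$ and defines an étale isogeny $D''\to D'$.

The first projection $D'\to L$ is an étale isogeny, being the pullback of the Lang isogeny of $L/Z$. Extend the given character of $\ker(D''\to D')$ to the finite abelian group $\ker(D''\to L)$. We obtain a class in $L^\vee$ whose pullback to $D$ is $\theta^*\eta$. Restriction to $Z\times1$ shows that it extends $\eta$. QED

**2.2.** Now fix a connected unipotent group $U$ over $\mathbb F_q$. A *pair* $(H,\xi)$ consists of a connected subgroup $H\subset U_k$ and a class $\xi\in H^\vee$. The group $U(k)$ acts on pairs by conjugation. If the pair is defined over $\mathbb F_Q$, let $\rho_Q(H,\xi)$ be the character of $U(Q)$ induced from $t_\xi$.

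Two pairs $(H_1,\xi_1)$ and $(H_2,\xi_2)$ *agree* if $\xi_1=\xi_2$ on $(H_1\cap H_2)^\circ$. They are *linked* if one agrees with a conjugate of the other. Linked pairs remain linked when one of them is restricted to a connected subgroup.

**Lemma 2.2.** *If $\rho_Q(H_1,\xi_1)$ and $\rho_Q(H_2,\xi_2)$ have a common irreducible constituent for one $Q$, then the pairs are linked. If the pairs are linked, there is a common constituent whenever $\mathbb F_Q$ contains a certain finite field.*

**Proof.** By Mackey's formula there is a common constituent exactly when, after conjugating one pair by an element of $U(Q)$, the characters $t_{\xi_1}$ and $t_{\xi_2}$ coincide on $H_1(Q)\cap H_2(Q)$. The first statement now follows from the injectivity of $\xi\mapsto t_\xi$ for $(H_1\cap H_2)^\circ$.

For the second we may assume that the pairs agree. Choose representatives of the components of $H_1\cap H_2$, and choose lifts of them to both covers. If $\mathbb F_Q$ is a field of definition for all these data, then $t_{\xi_1}$ and $t_{\xi_2}$ equal 1 on the representatives. They also coincide on $(H_1\cap H_2)^\circ(Q)$, hence on the whole intersection. QED

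**2.3.** Let $(H,\xi)$ be a pair, let $H^+$ be its stabilizer in $U_k$, and put $L=(H^+)^\circ$. If $[L,L]\subset H$, then for each $x\in L$ the pullback $\xi_x$ of $\xi$ under $y\mapsto[x,y]$ lies in $L^\vee$. The pair is *admissible* ([B], [BD]) if

(A1) $[L,L]\subset H$;

(A2) the elements $x\in L$ with $\xi_x=0$ form finitely many cosets of $H$;

(A3) if $g\notin H^+$, the pair does not agree with its conjugate by $g$.

We quote the following result from [B, §7].

**Theorem 2.3** (Boyarchenko). *Every irreducible character of $U(q)$ is a constituent of $\rho_q(H,\xi)$ for some admissible pair defined over $\mathbb F_q$.*

For an admissible pair put
$$\delta=\dim U-\tfrac12(\dim H^++\dim H).\tag{2.2}$$
This is the functional dimension of [BD].

**Lemma 2.4.** *Let $(H,\xi)$ be admissible and defined over $\mathbb F_q$. There is a constant $c>0$ such that, for all $Q$, every irreducible constituent $\chi$ of $\rho_Q(H,\xi)$ satisfies*
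$$c\,Q^{\delta}\le\chi(1)\le Q^\delta.\tag{2.3}$$

**Proof.** The character $\chi$ lies over an irreducible character $\psi$ of $H^+(Q)$ whose restriction to $H(Q)$ is a multiple of $t_\xi$. By (A3) and Mackey's criterion $\psi$ induces irreducibly to $U(Q)$. So $\chi(1)=|U(Q):H^+(Q)|\,\psi(1)$. The upper bound follows from $\psi(1)^2\le|H^+(Q):H(Q)|$ and $|H^+(Q)|\ge Q^{\dim H^+}$.

For the lower bound consider the alternating bicharacter $t_\xi([x,y])=t_{\xi_x}(y)$ on $L(Q)/H(Q)$. The index of its radical is the square of the degree of any irreducible character of $L(Q)$ over $t_\xi$. It is therefore at most $\psi(1)^2$. By (A2) the order of the radical is bounded independently of $Q$. So is $|H^+(Q):L(Q)|$, and the lower bound follows. QED

## 3. The smooth models of subgroups

**3.1.** Let $\overline K$ be an algebraic closure of $K$ and let $\overline O$ be its ring of integers. To *enlarge* $K$ is to replace it by a finite extension and to change base accordingly. This does not affect special fibers. A morphism of $O$-schemes between $O$-groups will be called *pointed* if it preserves the identity sections.

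**Proposition 3.1.** *Let $\mathcal U$ be an $O$-group and let $M\subset\mathcal U_K$ be a closed subgroup. After enlarging $K$ there are an $O$-group $\mathcal M$ and a homomorphism $\mathcal M\to\mathcal U$ such that*

*(1) the map of generic fibers is the inclusion of $M$, and the map of special fibers has finite kernel;*

*(2) any pointed morphism from an $O$-group to $\mathcal U$ which carries the generic fiber into $M$ factors uniquely through $\mathcal M$;*

*(3) $M(\overline K)\cap\mathcal U(\overline O)$ is a finite union of cosets $m_i\mathcal M(\overline O)$ with $m_i\in\mathcal U(O)$.*

*These properties persist under further enlargement of $K$.*

**Proof.** Let $M^\sharp$ be the schematic closure of $M$ in $\mathcal U$. By the reduced fiber theorem [BLR], after enlarging $K$ the normalization $Y$ of $M^\sharp$ has reduced special fiber. Then $Y\times Y$ is flat, with smooth generic fiber and reduced special fiber, and so is normal. Hence the group operations of $M^\sharp$ lift to $Y$. Thus $Y$ is a flat group scheme with geometrically reduced fibers, so it is smooth. It is finite over $M^\sharp$, and by smoothness it remains the normalization when $K$ is enlarged.

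Let $\mathcal M$ be the open subgroup scheme of $Y$ obtained by removing the non-identity components of the special fiber. It is affine, as is any separated flat group scheme of finite type over $O$ with affine generic fiber [A, Prop. 2.3.1]. Its special fiber is unipotent because it maps to $\mathcal U_k$ with finite kernel. This proves (1). A morphism as in (2) factors through $M^\sharp$ by flatness, through $Y$ by normality, and through $\mathcal M$ by connectedness. Finally $Y(\overline O)=M^\sharp(\overline O)$ and $Y(O)\to Y(k)$ is onto, which gives (3). QED

We call $\mathcal M$ the *model* of $M$ and denote by $\overline M$ the image of $\mathcal M_k$ in $\mathcal U_k$. It is a connected subgroup with
$$\dim\overline M=\dim M.\tag{3.1}$$
Let $M\subset N$ and let $\mathcal N$ be the model of $N$. By (2) there is a homomorphism $\mathcal M\to\mathcal N$, and it makes $\mathcal M$ the model of $M$ in $\mathcal N$. In particular $\overline M\subset\overline N$.

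**3.2.** Let $\mathcal X$ be an $O$-group. As a variety $\mathcal X_k$ is an affine space. So the $p$-adic completion $\widehat{O[\mathcal X]}$ is a ring of restricted power series, and
$$\mathcal A(\mathcal X)=\widehat{O[\mathcal X]}\otimes_O K$$
is a Tate algebra containing $K[\mathcal X]$ as a dense subalgebra. We regard its elements as functions on $\mathcal X(\overline O)$, with the supremum norm $\|\cdot\|$. It is a unique factorization domain, and a unit $u$ with $u(1)=1$ satisfies $\|u-1\|<1$. Since it stays a domain when $K$ is enlarged,
$$\text{if } a\in\mathcal A(\mathcal X),\ a^n=1, \text{ and } a \text{ takes the value } 1, \text{ then } a=1.\tag{3.2}$$

Assume that $K$ contains a primitive $n$-th root of unity, and fix one. Finite étale covers of $\mathcal X_k$ lift uniquely to the normal domain $\widehat{O[\mathcal X]}$, and a connected cover stays connected when $p$ is inverted. Kummer theory therefore gives an injection
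$$H^1_{\text{ét}}(\mathcal X_k,\tfrac1n\mathbb Z/\mathbb Z)\hookrightarrow \mathcal A(\mathcal X)^\times/\mathcal A(\mathcal X)^{\times n}.\tag{3.3}$$
It is compatible with morphisms and with enlargement of $K$. Every cover splits over the identity section, so every class is represented by a unit $u$ with $u(1)=1$.

## 4. The splitting of a multiplicative class along a line

**4.1.** We begin with a statement about power series.

**Lemma 4.1.** *Let $\varphi=1+\sum_{j\ge1}c_js^j\in\overline K[[s]]$ and assume that $\varphi(s+t)/\varphi(s)\varphi(t)$ has coefficients in $\overline O$. Let $J$ be a power of $p$. If $c_J\in\overline O$, then $c_j\in\overline O$ for all $j\le J$.*

**Proof.** Suppose not. Choose $\lambda\in\overline K$ with $\max_{1\le j\le J}|c_j\lambda^j|=1$. Then $|\lambda|<1$. Let $\psi\in k[s]$ be the reduction of $1+\sum_{j\le J}c_j\lambda^js^j$. One has $\psi\ne1$ and $\deg\psi<J$. By the hypothesis,
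$$\psi(s+t)\equiv\psi(s)\psi(t)\mod (s,t)^{J+1}.\tag{4.1}$$
Let $as^j$ be the lowest nonconstant term of $\psi$. Then $(s+t)^j=s^j+t^j$, so $j$ is a power of $p$. Since $j<J$ we get $pj\le J$. Now (4.1) gives $\psi(s)^p\equiv\psi(ps)=1$ modulo $s^{J+1}$. But $\psi^p$ contains the term $a^ps^{pj}$. This is a contradiction. QED

**4.2.** The next theorem is the main step in the proof of (0.1).

**Theorem 4.2.** *Let $\mathcal N$ be an $O$-group with generic fiber $N$. Let $M\subset N$ be a normal subgroup such that $V=N/M$ is a two-dimensional vector group, and let $\mathcal M$ be its model. Let $\xi\in\mathcal N_k^\vee$ have zero pullback to $\mathcal M_k$. Then for infinitely many lines $\ell\subset V_{\overline K}$ the class $\xi$ has zero pullback to the special fiber of the model $\mathcal M_\ell$ of the preimage of $\ell$.*

**Proof.** We enlarge $K$ whenever necessary. Let $n$ be the order of $\xi$ and represent $\xi$, by (3.3), by a unit $u\in\mathcal A(\mathcal N)$ with $u(1)=1$. For any pointed morphism $a:\mathcal X\to\mathcal N$ from an $O$-group,
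$$a^*\xi=0\iff u\circ a\ \text{is an $n$-th power in }\mathcal A(\mathcal X).\tag{4.2}$$
By (3.2) this remains true if $(u,n)$ is replaced by $(u^r,nr)$. Since $\xi$ is multiplicative there is a unit $w\in\mathcal A(\mathcal N\times\mathcal N)$ with
$$u(xy)=u(x)u(y)\,w(x,y)^n,\qquad w(1,1)=1.\tag{4.3}$$
By (3.2) one has $w(x,1)=w(1,y)=1$ and
$$w(x,y)\,w(xy,z)=w(y,z)\,w(x,yz).\tag{4.4}$$

*Step 1. We trivialize $w$ on the whole of $\Gamma=M(\overline K)\cap\mathcal N(\overline O)$.* The pairs $(x,a)\in\mathcal N(\overline O)\times\overline K^\times$ with $a^n=u(x)$ form a group $\widetilde N$ under
$$(x,a)(y,b)=(xy,\ ab\,w(x,y)).$$
It is a central extension of $\mathcal N(\overline O)$ by $\mu_n$. By hypothesis $u|\mathcal M=\sigma^n$, where $\sigma\in\mathcal A(\mathcal M)$ and $\sigma(1)=1$. By (3.2) the set $\Sigma=\{(m,\sigma(m))\mid m\in\mathcal M(\overline O)\}$ is a subgroup of $\widetilde N$.

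The commutator of $(x,a)$ and $(y,b)$ has the form $([x,y],\gamma(x,y))$, where $\gamma$ is a product of values of $w^{\pm1}$ at words in $x$ and $y$. Thus $\gamma\in\mathcal A(\mathcal N\times\mathcal N)$, with $\gamma(1,1)=1$ and $\gamma(x,y)^n=u([x,y])$. The commutator map of $\mathcal N$ factors through $\mathcal M$ by Proposition 3.1(2). Hence $\gamma(x,y)=\sigma([x,y])$ by (3.2), and $\Sigma$ contains all commutators.

Let $\widetilde\Gamma\subset \widetilde N$ be the preimage of $\Gamma$. Then $\widetilde\Gamma/\Sigma$ is a finite abelian group into which $\mu_n$ injects. Choose a character $\omega:\widetilde\Gamma/\Sigma\to\overline K^\times$ which is the identity on $\mu_n$. For $m\in\Gamma$ put $\tau(m)=a/\omega(m,a)$. This does not depend on $a$, it equals $\sigma(m)$ on $\mathcal M(\overline O)$, and
$$\tau(mm')=\tau(m)\tau(m')\,w(m,m').\tag{4.5}$$
In particular $\tau$ is analytic on each of the finitely many cosets $m_i\mathcal M(\overline O)$. Replace $(u,n)$ by $(u^r,nr)$, where $r$ is the order of $\omega$. This leaves $w$ unchanged, and now $\tau^n=u$ on $\Gamma$.

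*Step 2. We replace $u$ by a polynomial on $V$.* Let $M^\sharp$ be the schematic closure of $M$ in $\mathcal N$. The quotient $\mathcal P=\mathcal N/M^\sharp$ exists and is affine [A, Théorème 4.C and Prop. 2.3.1]. It is an $O$-group with generic fiber $V$. The map $\mathcal N\to\mathcal P$ is faithfully flat, and $\mathcal N\times_{\mathcal P}\mathcal N\cong\mathcal N\times M^\sharp$. The same then holds for the associated affinoid spaces. The affinoid space of $M^\sharp$ is that of its normalization, namely the disjoint union of the cosets above.

Put $c(x,m)=\tau(m)w(x,m)$. By (4.3), (4.4) and (4.5),
$$c(x,mm')=c(x,m)\,c(xm,m'),\qquad c(x,m)^n=u(xm)/u(x).$$
So $c$ is a descent datum on the trivial line bundle. Coherent modules and their morphisms descend along faithfully flat maps of affinoid spaces [BG, Theorem 3.1]. Every invertible module over the Tate algebra $\mathcal A(\mathcal P)$ is free. Hence there is a unit $h\in\mathcal A(\mathcal N)$ with
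$$h(xm)=c(x,m)h(x),\qquad h(1)=1.$$

Replace $u$ by $u/h^n$ and $w$ by $w(x,y)h(x)h(y)/h(xy)$. Then (4.2) and (4.3) still hold, and $u$ is $\Gamma$-invariant, so that $u\in\mathcal A(\mathcal P)$. For $m\in\Gamma$ the function $w(xm,y)/w(x,y)$ has $n$-th power 1 and equals 1 when $y=1$. By (3.2) it is identically 1. The same argument applies to the second variable, so $w\in\mathcal A(\mathcal P\times\mathcal P)$. From now on we write the group law of $V$ additively.

Fix $0<\varepsilon<1$ such that, in any ultrametric Banach algebra over $K$, the binomial series for $(1+z)^{1/n}$ converges to an element at distance less than 1 from 1 whenever $\|z\|<\varepsilon$. Since $K[V]$ is dense in $\mathcal A(\mathcal P)$, we may change $u$ by an $n$-th power, and $w$ accordingly, so that $u$ is a polynomial with $u(0)=1$. Choose a polynomial $w_0$ with $w_0(0,0)=1$ and $\|w-w_0\|<\varepsilon$, and define the polynomial $z$ by
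$$u(x+y)=u(x)u(y)\,w_0(x,y)^n+z(x,y).\tag{4.6}$$
Then $\|u-1\|<1$, $\|w_0-1\|<1$ and $\|z\|<\varepsilon$. Let $D$ bound the degrees of $u$, $w_0$ and $z$. Choose $\varrho>1$ in $|\overline K^\times|$ so close to 1 that
$$\varrho^D\|u-1\|<1,\qquad \varrho^D\|w_0-1\|<1,\qquad \varrho^D\|z\|<\varepsilon.\tag{4.7}$$

*Step 3. We make an estimate which is uniform in the line.* Let $\ell$ be any line. On generic fibers the map $\mathcal M_\ell\to\mathcal P$ has the form $x\mapsto g(x)v$, where $v$ spans $\ell$. Scale $v$ so that $g\in O[\mathcal M_\ell]$ has nonzero reduction. Since $g(1)=0$ the reduction is not constant. For $a\in\overline O$ the function $g-a$ is then not a unit of the Tate algebra over $K(a)$, so it has a zero. Consequently
$$\overline O\,v\subset\mathcal P(\overline O).\tag{4.8}$$

For a power series in $s$ and $t$ put $\|\sum a_{ij}s^it^j\|_\varrho=\sup|a_{ij}|\varrho^{i+j}$. By (4.7) and (4.8),
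$$\|u(sv)-1\|_\varrho<1,\qquad\|w_0(sv,tv)-1\|_\varrho<1,\qquad\|z(sv,tv)\|_\varrho<\varepsilon.$$
Expand the formal series $u^{1/n}$ as $1+\sum_{j\ge1}\Phi_j$, where $\Phi_j$ is a homogeneous polynomial of degree $j$ on $V$. Put $\varphi(s)=1+\sum_j\Phi_j(v)s^j$. By (4.6),
$$\frac{\varphi(s+t)}{\varphi(s)\varphi(t)}=w_0(sv,tv)\left(1+\frac{z(sv,tv)}{u(sv)\,u(tv)\,w_0(sv,tv)^n}\right)^{1/n}.$$
Therefore
$$\|\varphi(s+t)/\varphi(s)\varphi(t)\|_\varrho\le1.\tag{4.9}$$
The number $\varrho$ does not depend on $\ell$.

*Step 4. We choose the line.* Fix a power $J$ of $p$ with $\varrho^{-J}<\varepsilon$. Fix a coordinate norm on $V$. The set $\mathcal P(\overline O)$ is bounded, so by (4.8) there is a constant $C$ with $|v|\le C$ for every line. The quantity $|\Phi_J(v)|/|v|^J$ depends only on $\ell$ and is continuous on $\mathbb P^1(\overline K)$. It has a zero because $\Phi_J$ is a binary form of positive degree. Thus it is at most $(C\varrho)^{-J}$ for infinitely many lines, and for these lines $|\Phi_J(v)|\le\varrho^{-J}$.

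Fix such a line. By (4.9) we may apply Lemma 4.1 to $\varphi(\lambda s)$, where $|\lambda|=\varrho$. We obtain $|\Phi_j(v)|\le\varrho^{-j}$ for all $j\le J$. Let $\varphi_J$ be the truncation of $\varphi$ in degree $J$. It is a unit of norm 1 in the Tate algebra $K\langle s\rangle$. The polynomial $u(sv)-\varphi_J(s)^n$ is divisible by $s^{J+1}$ and has $\|\cdot\|_\varrho\le1$. So its norm in $K\langle s\rangle$ is less than $\varepsilon$, and $u(sv)$ is an $n$-th power in $K\langle s\rangle$. Substituting $s=g$, we see that $u$ pulls back to an $n$-th power in $\mathcal A(\mathcal M_\ell)$. The theorem follows from (4.2). QED

## 5. The bound on the degrees

**5.1.** Let $U$ be a nontrivial connected unipotent group over $\mathbb F_q$ with a lift $\mathcal U$, and identify $\mathcal U_k$ with $U_k$. Fix a pair $(H,\xi)$. A closed subgroup $M\subset\mathcal U_{\overline K}$ will be called *good* if there is a class $\eta\in\overline M^{\,\vee}$ such that $(\overline M,\eta)$ is linked to $(H,\xi)$ and $\eta$ has zero pullback to $\mathcal M_k$. The trivial subgroup is good.

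**Proposition 5.1.** *Let $M$ be good, with class $\eta$, and let $N\supset M$ be a closed subgroup with $[N,N]\subset M$. Then $\eta$ extends to a class $\eta'\in\overline N^{\,\vee}$ such that $(\overline N,\eta')$ is linked to $(H,\xi)$.*

**Proof.** The commutator map of $\mathcal N$ factors through $\mathcal M$. Hence $[\overline N,\overline N]\subset\overline M$. Since $\eta$ vanishes on $\mathcal M_k$, the commutator map $\mathcal N_k\times\mathcal N_k\to\overline M$ lifts to a morphism $\kappa$ into the cover $\overline M_\eta$, with $\kappa(1,1)=1$. By connectedness $\kappa(x,1)=\kappa(1,y)=1$.

Let $\Lambda$ be the finite kernel of $\mathcal N(k)\to\overline N(k)$. For $a\in\Lambda$ the maps $\kappa(xa,y)$ and $\kappa(x,y)$ lift the same morphism and coincide for $y=1$. So they are equal. The same holds in the second variable, and $\kappa$ descends to $(\mathcal N_k/\Lambda)^2$. The isogeny $\mathcal N_k/\Lambda\to\overline N$ is purely inseparable and does not change étale cohomology. Thus $\eta$ has zero pullback under the commutator map of $\overline N$. By Lemma 2.1 it has an extension $\eta_1\in\overline N^{\,\vee}$.

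By Lemma 2.2 we may choose a field of definition $\mathbb F_Q$ for all these data such that $\rho_Q(H,\xi)$ and $\rho_Q(\overline M,\eta)$ have a common irreducible constituent $\chi$. Some irreducible constituent of $\chi|\overline N(Q)$ lies over $t_\eta$. Now $t_\eta$ extends to $t_{\eta_1}$, and $\overline N(Q)/\overline M(Q)=(\overline N/\overline M)(Q)$ is abelian. So this constituent is $t_{\eta_1}t_{\eta_2}$ for some $\eta_2\in(\overline N/\overline M)^\vee$. Put $\eta'=\eta_1+\eta_2$. Then $\chi$ occurs in $\rho_Q(\overline N,\eta')$, and Lemma 2.2 completes the proof. QED

**5.2.** Let $\mathfrak u=\operatorname{Lie}\,\mathcal U_{\overline K}$. We pass freely between subalgebras $\mathfrak m,\mathfrak n$ of $\mathfrak u$ and the corresponding subgroups $M,N$. For $f\in\mathfrak u^*$ put
$$\mathfrak n^f=\{x\in\mathfrak u\mid f([x,\mathfrak n])=0\}.$$

**Proposition 5.2.** *There exist subalgebras $\mathfrak m\subset\mathfrak n$ and an element $f\in\mathfrak u^*$ such that $M$ is good, $[\mathfrak n,\mathfrak n]\subset\mathfrak m$ and $\mathfrak n^f=\mathfrak n$.*

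**Proof.** Consider subalgebras $\mathfrak m\subset\mathfrak n$ such that $M$ is good, $\dim\mathfrak n/\mathfrak m=1$, $[\mathfrak n,\mathfrak n]\subset\mathfrak m$, and
$$\mathfrak n^f=\{x\in\mathfrak u\mid[x,\mathfrak n]\subset\mathfrak m\}\quad\text{for every }f\text{ with }\mathfrak n\cap\ker f=\mathfrak m.\tag{5.1}$$
Such subalgebras exist: take $\mathfrak m=0$ and let $\mathfrak n$ be a central line. Choose them with $\dim \mathfrak n$ maximal. Let $\mathfrak h$ be the right side of (5.1). It is a subalgebra in which $\mathfrak m$ and $\mathfrak n$ are ideals. It suffices to show that $\mathfrak h=\mathfrak n$.

Suppose not, and let $\mathfrak n_1/\mathfrak n$ be a central line in $\mathfrak h/\mathfrak n$. Then $[\mathfrak h,\mathfrak n_1]\subset\mathfrak n$ and $[\mathfrak n_1,\mathfrak n_1]=[\mathfrak n_1,\mathfrak n]\subset\mathfrak m$. So $N_1/M$ is a two-dimensional vector group. Proposition 5.1 gives a pair $(\overline N_1,\eta')$ linked to $(H,\xi)$, and $\eta'$ has zero pullback to $\mathcal M_k$.

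Apply Theorem 4.2 to the pullback of $\eta'$ to the model of $N_1$, choosing a line $\mathfrak m_1/\mathfrak m$ different from $\mathfrak n/\mathfrak m$. The restriction of $\eta'$ to $\overline M_1$ shows that $M_1$ is good.

Let $f$ satisfy $\mathfrak n_1\cap\ker f=\mathfrak m_1$. Then $\mathfrak n\cap\ker f=\mathfrak n\cap\mathfrak m_1=\mathfrak m$. If $x\in\mathfrak n_1^f$, then $x\in\mathfrak n^f=\mathfrak h$, and hence
$$[x,\mathfrak n_1]\subset\mathfrak n\cap\ker f\subset\mathfrak m_1.$$
Conversely $[x,\mathfrak n_1]\subset\mathfrak m_1$ implies $x\in\mathfrak n_1^f$. So $(\mathfrak m_1,\mathfrak n_1)$ satisfies (5.1), contrary to maximality. QED

**Theorem 5.3.** *Let $U$ be a connected unipotent group over $\mathbb F_q$ with a lift $\mathcal U$. Let $2d$ be the maximal dimension of a coadjoint orbit of $\mathcal U_{\overline K}$. Then $b(U(q))\le q^d$.*

**Proof.** We may assume $U\neq1$. Let $\chi$ be an irreducible character of $U(q)$. Choose an admissible pair $(H,\xi)$ for $\chi$ by Theorem 2.3 and define $\delta$ by (2.2). Then $\chi(1)\le q^\delta$ by Lemma 2.4.

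Apply Proposition 5.2 to this pair. Since $\mathfrak n$ is its own orthogonal for the form $f([x,y])$, its codimension in $\mathfrak u$ is half the rank of the form. By (3.1), $\overline N$ has codimension at most $d$ in $U_k$. By Proposition 5.1 some pair $(\overline N,\eta')$ is linked to $(H,\xi)$. By Lemma 2.2 there are arbitrarily large $Q$ for which $\rho_Q(H,\xi)$ and $\rho_Q(\overline N,\eta')$ have a common irreducible constituent. Its degree is at least $cQ^\delta$ by (2.3), and at most $|U(Q):\overline N(Q)|\le Q^d$. Hence $\delta\le d$. QED

## 6. The largest degree for groups of Lie type

**6.1.** We return to the notation of §1.2.

**Theorem 6.1.** *One has $b(U_I(q))\le q^{d(I)}$, with equality if $p$ is not special. If $G$ is a split group over $\mathbb Z$ and $R$ is a finite commutative local principal ideal ring of residue characteristic $p$, then $b(U_I(R))\le|R|^{d(I)}$, again with equality if $p$ is not special.*

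**Proof.** Over $k$ the group $G$ is split. So a lift of $U_I$ is given by the product of the root subgroups for $I$ in the split group scheme over the Witt ring $W(k)$. The first statement follows from Theorem 5.3 and Propositions 1.1 and 1.2.

For the second, write $R=\mathfrak o/\pi^r\mathfrak o$, where $\mathfrak o$ is the ring of integers of a $p$-adic field, $\pi$ is a uniformizer, and the residue field is $\mathbb F_q$. Let $W_r$ be the ring scheme over $\mathfrak o$ of ramified Witt vectors of length $r$ (see [FF, §1.2]). It is an affine space of dimension $r$ and $W_r(\mathbb F_q)=R$. Once $\pi$ is inverted, the ghost map identifies it with the product of $r$ copies of the affine line as a ring scheme.

The functor $A\mapsto U_I(W_r(A))$ is therefore a smooth affine group scheme over $\mathfrak o$ with connected unipotent fibers. Its group of $\mathbb F_q$-points is $U_I(R)$, and its generic fiber is the product of $r$ copies of $U_I$. After base change to the completed maximal unramified extension of $\mathfrak o$, Theorem 5.3 gives $b(U_I(R))\le q^{r\,d(I)}=|R|^{d(I)}$. The equality follows from Remark 1.3. QED

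**6.2.** It remains to consider $I=\Delta_+$ at the special primes. The characters in type $F_4$ for even $q$ are parametrized in [LMP2]. We give a direct argument for the one value we need.

**Proposition 6.2.** *If $G$ has type $F_4$ and $q$ is even, then $b(U(q))=q^{10}/2$.*

**Proof.** All groups in this proof are groups of $\mathbb F_q$-points. Take the long roots to be $\pm2\epsilon_i$ and $\pm\epsilon_0\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$ and the short roots to be $\pm\epsilon_i\pm\epsilon_j$, ordered lexicographically. Then $\beta=2\epsilon_0$ and $U=S\rtimes U^0$ as in §1.2, where $U^0$ has type $C_3$ and order $q^9$. A character trivial on $U_\beta$ has degree at most $q^9$, since $S/U_\beta$ is abelian.

In characteristic 2 the root subgroups of orthogonal short roots commute. So $W=U_\beta\prod_{i=1}^3U_{\epsilon_0+\epsilon_i}U_{\epsilon_0-\epsilon_i}$ is central in $S$ and normal in $U$. Let $\mu$ be a character of $W$ which is nontrivial on $U_\beta$. There is a unique irreducible character $\vartheta$ of $S$ over $\mu$, and it has degree $q^4$.

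Let $X$ be a product of four root subgroups, one from each pair of long twins in $E(\beta)$. Suppose a subgroup $C\subset U^0$ fixes $\mu$ and normalizes $X\ker\mu$. Then $\mu$ extends to $WXC$, trivially on $X$ and $C$, and induction to $SC$ gives an extension of $\vartheta$. If $C$ is abelian, it follows that every irreducible character $\chi$ of $U$ over $\mu$ satisfies
$$\chi(1)\le q^4\,|U^0:C|.\tag{6.1}$$

Let $\psi(s)=(-1)^{\operatorname{Tr}s}$, so that $\psi(s^2)=\psi(s)$. Write $\mu(x_\beta(s))=\psi(as)$ and $\mu(x_{\epsilon_0+\epsilon_i}(s))=\psi(y_is)$, and put $y=(y_1,y_2,y_3)$. Identify the abelian group $A=\prod_{1\le i\le j\le3}U_{\epsilon_i+\epsilon_j}$ with the group of symmetric $3\times3$ matrices $T$. It centralizes $U_\beta$ and the $U_{\epsilon_0+\epsilon_i}$. Conjugation by $T$ multiplies the value of $\mu$ at $\prod_i x_{\epsilon_0-\epsilon_i}(s_i)$ by
$$\psi\Big(y^tTs+a\sum_iT_{ii}s_i^2\Big).\tag{6.2}$$

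Suppose $y=0$. After conjugating by a diagonal $T$ we may assume that $\mu$ is trivial on the short root subgroups of $W$. Let $C$ correspond to the four roots $\epsilon_1\pm\epsilon_2$, $\epsilon_1\pm\epsilon_3$, and let $X$ correspond to the roots $\epsilon_0+\epsilon_1\pm\epsilon_2\pm\epsilon_3$. Then $C$ is abelian, fixes $\mu$ and centralizes $X$. So (6.1) gives $\chi(1)\le q^9$.

Suppose $y\neq0$. Then (6.2) equals 1 for all $T$ exactly when $s=0$ or $s=y/a$. Hence the stabilizer $A_\mu$ has order $2q^3$. Take $C=A_\mu$, and let $X$ correspond to the roots $\epsilon_0\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$ with at most one minus sign. Then $A$ normalizes $X$, and (6.1) gives $\chi(1)\le q^{10}/2$. This proves the upper bound.

Finally take $a=1$ and $y=(1,0,0)$, with $\mu$ trivial on the $U_{\epsilon_0-\epsilon_i}$. The stabilizer of $y$ in $U^0/A$ is $U_{\epsilon_2-\epsilon_3}$, and this group fixes $\mu$. So the full stabilizer of $\mu$ in $U^0$ is $C=A_\mu\rtimes U_{\epsilon_2-\epsilon_3}$, of index $q^5/2$. Let $X$ correspond to the roots $\epsilon_0\pm\epsilon_1+\epsilon_2\pm\epsilon_3$. Then $C$ normalizes $XU_{\epsilon_0+\epsilon_2}$, hence also $X\ker\mu$, and $\vartheta$ extends to $SC$.

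The group $A_\mu$ is defined by the equations $T_{ii}=T_{1i}^2$, so $T_{33}$ takes all values on it. Conjugation by $x_{\epsilon_2-\epsilon_3}(t)$ replaces $T_{23}$ by $T_{23}+tT_{33}$. Thus the character $\psi(T_{23})$ of $A_\mu$ induces an irreducible character of $C$ of degree $q$. By the theorems of Gallagher and Clifford, $U$ has an irreducible character of degree $q^4\cdot q\cdot q^5/2$. QED

**Theorem 6.3.** *Let $G$ be a simple algebraic group over $\mathbb F_q$ and let $U(q)$ be a Sylow $p$-subgroup of $G(q)$. Then*
$$b(U(q))=q^{(|\Delta_+|-|\mathcal B|)/2},$$
*except in type $F_4$ with $q$ even, where $b(U(q))=q^{10}/2$.*

**Proof.** By Theorem 6.1 and Proposition 6.2 it remains only to find a character of the stated degree in types $B_n$ and $C_n$ for $p=2$ and in type $G_2$ for $p=3$. For even $q$ the Sylow subgroups of types $B_n$ and $C_n$ are isomorphic, and they have irreducible characters of degree $q^{n(n-1)/2}$ by [GMP]. In type $G_2$ there are irreducible characters of degree $q^2$ by [LMP1, §3]. QED
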